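\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Deciding indistinguishability of security protocols\\ with full Diffie--Hellman algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What an attacker learns from a protocol can be decided for large classes of primitives described by convergent rewrite systems. Many protocols lie outside these classes, because they multiply group elements, add and invert exponents, and hash into the exponent. When messages are terms, a ring of exponents makes verification undecidable for a single session.

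\smallskip

We show that this obstacle disappears when exponents range over actual finite fields, as they do in the generic group and random oracle models. For a bounded number of sessions, indistinguishability against active attackers is decidable for all protocols built from field arithmetic, exclusive or, generic groups with pairings, random oracles, and a subterm convergent destructor theory. Our procedure computes a first-order condition on the fields. Over large fields that satisfy it, a polynomial-time attacker has constant advantage with a constant number of queries. Over large fields that do not, $Q$ queries give advantage at most $(Q+1)^{O(1)}/\sqrt q$, where $q$ is the size of the smallest field.
\end{abstract}

\section{Introduction}

The analysis of a security protocol raises two questions about the attacker: which values it can compute, and which situations it can tell apart. In the symbolic approach, messages are terms modulo an equational theory. For an eavesdropper, the two questions are then called \emph{deducibility} and \emph{static equivalence}~\cite{AF01,AC06}. Baudet, Cortier and Delaune~\cite{BCD} gave one procedure for both, applicable to convergent rewrite systems, and left associative and commutative operators for future work. They also point to two harder problems behind these relations. One is equivalence under active attacks. The other is cryptographic indistinguishability, where the attacker is a probabilistic polynomial-time machine. We address the two together, for the algebraic operators that discrete-logarithm protocols use.

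\medskip

Against active attackers, the general decidability results assume a bounded number of sessions. Secrecy is then decidable for the standard primitives~\cite{RT03}, for exclusive or~\cite{CKRT-xor,CS03}, and for a restricted form of exponentiation~\cite{CKRT-dh}. Equivalence of constraint systems is decidable for subterm convergent theories~\cite{Baudet05} and for pure group theories~\cite{DKP12}. Trace equivalence is decidable for subterm convergent destructor theories~\cite{DeepSec}.

None of these results allows both $(g^a)^b=g^{ab}$ and $g^a\cdot g^b=g^{a+b}$. Yet ElGamal encryption, Schnorr signatures and MQV depend on both laws. The difficulty is well known. If exponents form a free commutative ring, a protocol that checks a polynomial equation on its inputs can be attacked exactly when the equation has an integer solution, and this is undecidable. Work on the full theory has therefore given decidability for a restricted class of protocols~\cite{DG14}, a semi-decision procedure for trace properties~\cite{GSB26}, and a logic for interactive proofs~\cite{Cryptis26}.

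\medskip

Cryptographers idealize the same primitives differently. Groups are generic~\cite{Shoup97,Maurer05}, hash functions are random oracles~\cite{BR93}, and exponents are elements of a finite field, on which the attacker may compute as it likes. Decision procedures are known for fragments of this \emph{generic model}. Barthe et al.~\cite{GGA} decide several classes of hardness assumptions in generic groups, and Ambrona, Barthe and Schmidt~\cite{ABS16} give a proof method for unboundedly many oracle calls. Carmer and Rosulek~\cite{Linicrypt} decide indistinguishability of programs that have no inputs and use a random oracle and linear operations. Barthe, Jacomme and Kremer~\cite{BJK22} study non-interactive programs with polynomial arithmetic and no oracles. They decide exact equivalence, and they decide indistinguishability when the output is a bit. To our knowledge, no procedure was known for general protocols in the generic model.

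\paragraph*{Our contributions}
We prove that indistinguishability in the generic model is decidable for a bounded number of sessions. Protocols may use several fields at once, for instance a prime field for exponents and a binary field for exclusive or. They may also use groups, pairings, hashing into fields and groups, coin flips, else branches, and any subterm convergent destructor theory. The attacker is adaptive, and no fixed bound is placed on its messages or on its number of oracle queries.

The result has two parts. The first is a \emph{small attack theorem} (Theorem~\ref{thm:small}): up to a polynomial loss in advantage, every attacker can be replaced by one that performs a constant number of operations on messages. For secrecy, the usual reduction guesses which queries matter. That is not enough for indistinguishability, since wrong guesses may go unnoticed and cancel the advantage gained by right ones. We express the acceptance probability of an attacker as a \emph{signed} combination of those of small attackers.

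The second part analyzes the remaining finite game for all large fields at once, and yields a dichotomy (Theorem~\ref{thm:main}). Either a polynomial-time attacker has constant advantage, or even a computationally unbounded attacker has exponentially small advantage with polynomially many queries. The case that occurs is determined by computable sentences in the language of rings.

We use as black boxes the decidability theorem of Ax~\cite{Ax68}, the counting theorem of Chatzidakis, van den Dries and Macintyre~\cite{CDM92} in the effective form of Fried, Haran and Jarden~\cite{FHJ94}, and the description of algebraic closure in pseudo-finite fields~\cite{Hr02,CH04}. Other borrowed ideas are credited where they are used. The result concerns an idealized model, in which scheduling is left to the attacker. We claim no complexity bound and no implementation.

\paragraph*{Outline}
Section~\ref{sec:prelim} presents messages and the facts on finite fields that we need. Section~\ref{sec:problem} defines the security notions. The procedure and the main theorem are stated in Section~\ref{sec:procedure}. Section~\ref{sec:small} proves the small attack theorem, and Section~\ref{sec:correct} proves the procedure sound and complete. Section~\ref{sec:conclusion} concludes. Two technical proofs are given in the appendix.

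\section{Preliminaries}\label{sec:prelim}

\subsection{Term algebra}

Messages are built over a tuple $\FF=(F_1,\dots,F_s)$ of finite fields. We put $q_e=|F_e|$ and $q=\min_e q_e$. There are finitely many \emph{groups} $G_1,G_2,\dots$, each with one of the $F_e$ as its \emph{exponent field}. The elements of $G_i$ are the symbols $[a]_i$ with $a$ in this field. Intuitively, $[a]_i$ is the $a$-th power of a generator. We also have infinitely many \emph{free constants} $\op c_1,\op c_2,\dots$ The fields, the groups and the set of free constants are pairwise disjoint. They are called \emph{sorts}, and their elements are called \emph{leaves}. Field elements are also called \emph{scalars}.

We fix finite sets of \emph{constructors} and \emph{destructors}. Each has an arity and is public or private. A \emph{message} is a term built from leaves with constructors. It is \emph{compound} if it is not a leaf; in particular, nullary constructors are compound. The \emph{shape} of a term is obtained by replacing every leaf by its sort.

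\subsection{Rewriting and algebraic operations}

Destructors are specified by a finite confluent system $\R$ of rules $\op d(p_1,\dots,p_k)\to r$. The $p_i$ are built from variables and constructors, and $r$ is either a subterm of some $p_i$ or a term built from constructors alone. These are the subterm convergent destructor systems of~\cite{DeepSec}. Let $D\ge1$ bound the heights of the left-hand sides.

The following \emph{operations} are partial functions on messages. An operation \emph{fails} outside its domain.
\begin{itemize}
\item A constructor $f$ maps $t_1,\dots,t_k$ to $f(t_1,\dots,t_k)$.
\item A destructor $\op d$ maps $p_1\sigma,\dots,p_k\sigma$ to $r\sigma$, for each of its rules. This is well defined by confluence.
\item Each $F_e$ has the \emph{field operations} $0$, $1$, $+$, $-$, $\times$ and inversion.
\item The \emph{group operations} are the generators $[1]_i$, the products $[a]_i\cdot[b]_i=[a+b]_i$, the powers $[a]_i^{\,b}=[ab]_i$, and a possibly empty finite set of \emph{pairings} $([a]_i,[b]_j)\mapsto[ab]_k$. For a pairing, the three groups have the same exponent field and $i,j<k$.
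\item For each field or group $T$, the \emph{oracle} $H_T$ maps messages to $T$. All oracle values are independent and uniform.
\end{itemize}
Field operations, group operations and oracles are public. The \emph{signature} is the finite description of the operations, including $\R$. It does not specify $\FF$.

\begin{example}
Pairs and ideal public-key encryption are given by the rules
\[
\op{proj}_i(\langle x_1,x_2\rangle)\to x_i,\qquad
\op{dec}(\op{enc}(x,y,\op{pk}(z)),z)\to x .
\]
Let $F_1$ be a prime field and the exponent field of $G_1$. The Schnorr signature of $t$ with key $k$ and nonce $a$ is the message
$\langle [a]_1,\; a+k\cdot H_{F_1}(\langle [a]_1,t\rangle)\rangle$.
If $F_2$ has characteristic two, its elements are bit strings and its addition is exclusive or. The hashed ElGamal encryption of $u\in F_2$ is
$\langle [a]_1,\; u+H_{F_2}([ak]_1)\rangle$.
\end{example}

\subsection{Finite fields}\label{sec:fields}

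\emph{Formulas} and \emph{sentences} are first-order, in the language of rings.

\begin{fact}[\cite{Ax68}]\label{fact:ax}
Let $\C$ be the class of all finite fields, of the finite prime fields, or of the finite fields of a given characteristic. One can decide whether a sentence holds in all members of $\C$, and whether it holds in infinitely many.
\end{fact}

A formula $\psi(z,u)$, where $z$ and $u$ are tuples, defines in each field a family of sets $X(z)=\{u\mid\psi(z,u)\}$.

\begin{fact}[\cite{CDM92,FHJ94}]\label{fact:count}
From $\psi$ one can compute a constant $C$, finitely many pairs $(d,\mu)\in\mathbb N\times\mathbb Q_{>0}$, and formulas $\psi_{d,\mu}(z)$ with the following property. In every finite field $F$, each $z$ with $X(z)\ne\emptyset$ satisfies exactly one $\psi_{d,\mu}$, and then
\[
\bigl|\,|X(z)|-\mu|F|^d\,\bigr|\le C|F|^{d-1/2}.
\]
\end{fact}

We call $d$ the \emph{dimension} of $X(z)$. Given definable families $X(z)\subseteq Y(z)$, we say that $X(z)$ is \emph{thick} in $Y(z)$ if it is nonempty and has the same dimension. This property of $z$ is expressed by a computable formula. By Fact~\ref{fact:count}, there are computable $\delta,C>0$ such that, whenever $|F|$ exceeds a computable bound,
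\begin{equation}\label{eq:thick}
|X(z)|\ge\delta\,|Y(z)| \text{ if $X(z)$ is thick,}\qquad
|X(z)|\le \frac{C}{|F|}\,|Y(z)| \text{ otherwise.}
\end{equation}

An algorithm receives a finite field as a prime and an irreducible polynomial. The next lemma is proved in Appendix~\ref{app:eval}. It is only used to show that our attacks run in polynomial time.

\begin{lemma}[evaluation]\label{lem:eval}
From $\psi(z,u)$ one can compute a probabilistic algorithm that, given a finite field $F$, a tuple $z$ and $\varepsilon>0$, returns an element of $X(z)$ or reports that there is none. It errs with probability at most $\varepsilon$ and runs in time polynomial in $\log|F|$ and $\log(1/\varepsilon)$.
\end{lemma}

\section{Deducibility and indistinguishability}\label{sec:problem}

\subsection{Protocols}

A \emph{protocol} is a closed expression of the grammar
\[
\begin{array}{rcl}
P&::=&\op{stop}\ \mid\ \op{in}(x).P\ \mid\ \op{out}(x).P\ \mid\ x\leftarrow F_e.\,P\ \mid\ x\leftarrow\{0,1\}.\,P\\
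&\mid&\op{let}\ x=f(x_1,\dots,x_k)\ \op{in}\ P\ \op{else}\ P
\ \mid\ \op{if}\ x=y\ \op{then}\ P\ \op{else}\ P .
\end{array}
\]
Here $f$ is any operation, and the else branch of a $\op{let}$ is taken when $f$ fails. Sampling is uniform, and $\{0,1\}$ is a subset of $F_1$. Finitely many concurrent sessions with shared state are encoded by letting each input name the session that moves next.

We compare two protocols $P_0$ and $P_1$. Adding dummy messages if necessary, we assume that inputs and outputs alternate, starting with an input, and that all branches of both protocols have the same number of input--output \emph{rounds}. We also assume that both protocols begin by building all ground right-hand sides of $\R$ with constructor instructions. Throughout, $m$ bounds the number of instructions on a branch.

\subsection{Recipes, attackers}

A \emph{frame} $\varphi$ assigns messages to finitely many \emph{handles} $\op w_1,\op w_2,\dots$ A \emph{recipe} is built from handles, scalars and free constants with public operations other than oracles. It is evaluated on a frame from the leaves up, and it fails if any step does. Recipes are given as directed acyclic graphs. Their \emph{size} is the number of nodes, and their \emph{tree size} is the size without sharing.

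The interaction starts with the empty frame, once the protocol has run up to its first input. An \emph{attacker} is a randomized strategy that knows $\FF$, issues commands adaptively, and finally outputs a bit. There are four commands.
\begin{itemize}
\item $\op{send}(M)$ gives the value of $M$ to the protocol, which runs up to its next input or stops. Its output is stored under a new handle. There is at most one such command per round.
\item $\op{hash}_T(M)$ stores the image under $H_T$ of the value of $M$ under a new handle.
\item $\op{test}(M,N)$ tells the attacker whether $M$ and $N$ both evaluate and have the same value. If so, the frame \emph{passes} the test.
\item $\op{read}(M)$ gives the value of $M$ to the attacker if it is a scalar, and $\bot$ otherwise.
\end{itemize}
The first two commands return nothing, and they use $0\in F_1$ if $M$ fails. An attacker has \emph{cost at most $Q$} if the total size of its recipes is at most $Q$, whatever answers it receives. Its own computations, in particular on the scalars it has read, are free.

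\subsection{Security notions}

Let $\acc(A,P)$ be the probability that $A$ outputs $1$ against $P$. We put
\[
\Adv(A)=|\acc(A,P_0)-\acc(A,P_1)|,\qquad
\Adv_\FF(Q)=\sup\{\Adv(A)\mid A\text{ has cost at most }Q\}.
\]
Fixing the coins of an attacker in the best way does not decrease its advantage.

\begin{definition}[Indistinguishability]
Let $\C=\C_1\times\dots\times\C_s$, where each $\C_e$ is a class as in Fact~\ref{fact:ax}. The protocols $P_0$ and $P_1$ are \emph{indistinguishable over $\C$} if, for every $k$, we have $\Adv_\FF((\log q)^k)\le(\log q)^{-k}$ for all $\FF\in\C$ with $q$ large enough.
\end{definition}

\emph{Deducibility} is a special case. Given a protocol and one of its variables, add a last round. In it, $P_0$ outputs $1$ if the input equals the value of the variable and $0$ otherwise, whereas $P_1$ always outputs $0$. Up to a constant change of cost, the best advantage is the best probability of producing the value. Any other event that the protocol can detect, such as a failure of authentication, is treated likewise.

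\begin{example}\label{ex:cube}
Let $P_0$ output $x^3$ and let $P_1$ output $x$, where $x\leftarrow F_1$. As formal expressions, neither output satisfies a nontrivial equation. Nevertheless, if $q_1\equiv1\pmod 3$, checking whether the output is a cube gives advantage close to $2/3$. For all other $q_1$ the advantage is zero. Thus security depends on the arithmetic of the field, and it cannot be read off from formal identities.
\end{example}

\section{Main procedure}\label{sec:procedure}

The input consists of a signature and two protocols $P_0,P_1$. From now on, \emph{constants}, including those hidden by the notation $O(\cdot)$, are computable from this input and depend neither on $\FF$ nor on the attacker.

\subsection{Bounded attackers}

The procedure starts from the following result, proved in Section~\ref{sec:small}.

\begin{theorem}[small attacks]\label{thm:small}
There are constants $K$ and $\gamma_0$ such that, for all $\FF$ and all $Q\ge1$,
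\[
\Adv_\FF(Q)\le(Q+1)^{\gamma_0}\,\Adv_\FF(K).
\]
\end{theorem}

An attacker is \emph{bounded} if it issues exactly $K$ commands, its recipes have size at most $K$, and it uses no free constants other than $\op c_1,\dots,\op c_K$. Such an attacker has cost at most $2K^2$. Conversely, an attacker of cost at most $K$ can be made bounded by adding trivial tests and renaming its free constants in order of first use. This does not affect the distribution of the answers, since free constants are only ever compared for equality or hashed.

We split each command of a bounded attacker into two parts. Its \emph{template} is the command with its scalars replaced by variables. The values of these variables are given, for each $e$, by a vector in $F_e^{2K}$, whose unused coordinates are ignored. There are finitely many templates.

We split answers in the same way. The \emph{verdict} is the outcome of a test, or the index of the field in which a scalar was read, or $\bot$. For each $e$, the answer also has a component in $F_e$, namely the scalar read if it lies in $F_e$, and $0$ otherwise.

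A \emph{transcript} is thus a tuple $\tau=(h,\tau_1,\dots,\tau_s)$. Its \emph{skeleton} $h$ lists the templates and verdicts, and $\tau_e=(x_1,y_1,\dots,x_K,y_K)$ lists the parts of the commands and answers that lie over $F_e$. Let $\pi_b(\tau)$ be the probability that the commands of $\tau$ receive the answers of $\tau$ against $P_b$. A transcript is \emph{compatible} with a deterministic attacker $A$ if $A$ issues its commands on receiving its answers. In that case $A$ produces $\tau$ with probability $\pi_b(\tau)$.

\subsection{Decomposition into paths}

We separate the fields by means of games over a single field.

\begin{definition}[System]
A \emph{system} $p$ consists of formulas that define, in every field $F$, functions $g_i(\omega,x_1,\dots,x_i)\in F$ for $1\le i\le K$ and a relation $E(\omega,x_1,\dots,x_K)$. Here $\omega\in F^{m+K}$ and $x_i\in F^{2K}$.

In the associated game, $\omega$ is uniform and hidden. At step $i$ a player chooses $x_i$ and receives $y_i=g_i(\omega,x_1,\dots,x_i)$. The player wins if $E$ holds at the end. We write $\val_F(p)$ for the best probability of winning, and
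\[
p(x_1,y_1,\dots,x_K,y_K)=\Pr_\omega\bigl[\,E(\omega,x_1,\dots,x_K)\text{ and }y_i=g_i(\omega,x_1,\dots,x_i)\text{ for all }i\,\bigr].
\]
\end{definition}

Consider an interaction between a bounded attacker and $P_b$. We sample oracle values when they are first needed. All random scalars and exponents in $F_e$ are taken successively from a uniform vector $\omega_e\in F_e^{m+K}$.

Apart from templates and coin flips, the course of the interaction depends only on a bounded number of equality checks between elements of the same field. These occur in conditionals and tests, in matching a rule, in comparing an oracle query with earlier ones, and in checking that an element to be inverted is nonzero. A \emph{path} prescribes the templates, the coin flips, and the outcomes of these checks. The set $J_b$ of paths of $P_b$ is finite and computable.

Along a path, all shapes and free constants are determined. Every scalar or exponent in $F_e$ is a fixed expression, built with field operations, in $\omega_e$ and the $F_e$-parts of the commands issued so far. We make these expressions total by setting $0^{-1}=0$. A path $j$ therefore determines a skeleton $h(j)$, the probability $\nu_j$ of its coin flips, and a system $p_{j,e}$ for each $e$. The functions of $p_{j,e}$ give the $F_e$-parts of the answers, and its relation $E$ says that the checks in $F_e$ have the prescribed outcomes. Each execution follows exactly one path and the $\omega_e$ are independent, so
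\begin{equation}\label{eq:paths}
\pi_b(h,\tau_1,\dots,\tau_s)=\sum_{j\in J_b,\ h(j)=h}\nu_j\prod_{e=1}^s p_{j,e}(\tau_e).
\end{equation}

\subsection{The attack condition}

\paragraph*{The sentence of a system}
Let $p$ be a system. For $z=(x_1,y_1,\dots,x_i,y_i)$, let $\Omega(z)$ be the set of $\omega$ that give the answers $y_1,\dots,y_i$ to $x_1,\dots,x_i$. We define formulas $W_K,\dots,W_0$ by
\begin{align*}
W_K(z)&\iff\{\omega\in\Omega(z)\mid E(\omega,x_1,\dots,x_K)\}\text{ is thick in }\Omega(z),\\
W_i(z)&\iff\exists x\ \bigl\{\omega\in\Omega(z)\bigm| W_{i+1}\bigl(z,x,g_{i+1}(\omega,x_1,\dots,x_i,x)\bigr)\bigr\}\text{ is thick in }\Omega(z).
\end{align*}
They are computable by Section~\ref{sec:fields}. We write $\theta(p)$ for the sentence $W_0$.

\paragraph*{Classes of transcripts}
Apply Fact~\ref{fact:count} to the set of $\omega$ counted by $p_{j,e}(\tau_e)$. When this set is nonempty, we get
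\begin{equation}\label{eq:estimate}
p_{j,e}(\tau_e)=\bigl(1+O(q^{-1/2})\bigr)\,\mu_{j,e}\,q_e^{-d_{j,e}},
\end{equation}
where $d_{j,e}$ is its codimension. When it is empty, we put $d_{j,e}=\infty$ and $\mu_{j,e}=0$. The \emph{profile} of $\tau_e$ is the list of the pairs $(d_{j,e},\mu_{j,e})$ for all $j$ in the disjoint union of $J_0$ and $J_1$. There are finitely many profiles, and each is defined by a computable formula.

The \emph{class} of a transcript is the tuple $\kappa=(h,\kappa_1,\dots,\kappa_s)$ formed by its skeleton and its profiles. For a given class, put $d_e=\min_j d_{j,e}$, the minimum being taken over all paths of both protocols. A path $j$ is \emph{dominant} in $\kappa$ if $h(j)=h$ and $d_{j,e}=d_e<\infty$ for every $e$. We define the rational numbers
\[
\lambda_b(\kappa)=\sum_{j\in J_b\text{ dominant in }\kappa}\nu_j\prod_{e=1}^s\mu_{j,e}\qquad(b=0,1).
\]
Let $p^\kappa_{j,e}$ be the system $p_{j,e}$ in which winning also requires the list of moves and answers to have profile $\kappa_e$.

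\paragraph*{Output}
The procedure returns the following condition on $\FF$:
\[
\Theta\ =\ \bigvee_{\kappa:\ \lambda_0(\kappa)>\lambda_1(\kappa)}\quad
\bigvee_{j\in J_0\text{ dominant in }\kappa}\quad
\bigwedge_{e=1}^s\ F_e\models\theta(p^\kappa_{j,e}).
\]
Informally, $\Theta$ says that the attacker can reach, with constant probability, a class of transcripts that is more likely under $P_0$ than under $P_1$.

\subsection{Main theorem}

\begin{theorem}[soundness and completeness]\label{thm:main}
From a signature and protocols $P_0,P_1$ one can compute the condition $\Theta$ and constants $q_0$, $\gamma$ and $\delta>0$ such that the following holds for every $\FF$ with $q\ge q_0$.
\begin{enumerate}[(1)]
\item If $\FF$ satisfies $\Theta$, then some attacker of cost at most $2K^2$ has advantage at least $\delta$. It runs in probabilistic time polynomial in $\sum_e\log q_e$, and its program can be computed from a disjunct of $\Theta$ that holds.
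\item If $\FF$ does not satisfy $\Theta$, then $\Adv_\FF(Q)\le(Q+1)^\gamma/\sqrt q$ for all $Q\ge1$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:correct}. Note that attacks of intermediate strength are excluded: for fixed protocols, an attack with cost $q^{o(1)}$ and advantage $q^{-o(1)}$ implies an efficient attack with constant cost and constant advantage.

\subsection{Application to deduction and indistinguishability}

\begin{corollary}\label{cor:decide}
Indistinguishability over $\C$ is decidable, and hence so is deducibility. Both notions are unchanged if attackers are also required to run in probabilistic polynomial time.
\end{corollary}

\begin{proof}
Compute $\Theta$. Using Fact~\ref{fact:ax}, look for a disjunct whose $e$-th sentence holds in infinitely many members of $\C_e$, for every $e$. If there is one, it is satisfied by tuples $\FF\in\C$ with $q$ arbitrarily large. On these, a single polynomial-time attacker has advantage at least $\delta$, by Theorem~\ref{thm:main}(1). If there is none, then $\Theta$ fails for all $\FF\in\C$ with $q$ large enough, and the protocols are indistinguishable by Theorem~\ref{thm:main}(2).
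\end{proof}

\section{Small attacks}\label{sec:small}

We prove Theorem~\ref{thm:small} by bounding in turn the number of hash commands, the size of recipes, and the number of tests. Each step writes $\acc(A,P)$ as a linear combination of acceptance probabilities of simpler attackers, with the same attackers and coefficients for $P_0$ and $P_1$. We write $[n]$ for $\{1,\dots,n\}$ and assume $Q\ge1$.

\subsection{Hash commands}

The first step uses the fact that a decision tree of depth $m$ computes a polynomial of degree at most $m$ (see~\cite{NS94}).

\begin{lemma}[few hash commands]\label{lem:hash}
For every attacker $A$ of cost at most $Q$, there is an attacker $B$ of cost $O(Q^2)$ that issues at most $m$ hash commands and satisfies $\Adv(A)\le(2Q+1)^m\Adv(B)$.
\end{lemma}

\begin{proof}
Call a pair formed by an oracle and a message a \emph{point}. We first arrange that $A$ never queries a point twice. Before each hash command, it tests whether the recipe evaluates, and replaces it by $0$ if not. It then compares the recipe with those given earlier to the same oracle, and reuses the old handle in case of equality. The cost becomes $O(Q^2)$, and there are still at most $Q$ hash commands.

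For $S\subseteq[Q]$, let $A_S$ run $A$ but execute the $j$-th hash command only if $j\in S$. If $j\notin S$, it draws a uniform scalar $a$ and uses the recipe $a$ or $[1]_i^{\,a}$, according to the sort, in place of the new handle. Then $A_{[Q]}=A$. The comparisons above are still performed, so in every run of $A_S$ the points of all hash commands, executed or not, are distinct.

Take independent uniform values $\alpha_1,\dots,\alpha_Q,\beta_1,\dots,\beta_m$, one such list for each oracle. The interaction of $A_S$ with a protocol $P$ can be generated as follows.
\begin{itemize}
\item The $j$-th hash command yields $\alpha_j$, unless $P$ has already queried its point and $j\in S$. In that case it yields the value that $P$ obtained.
\item If the $k$-th query of $P$ repeats an earlier query of $P$, it yields the same value. Otherwise it yields $\beta_k$, unless its point is that of an earlier hash command with index $j\in S$. In that case it yields $\alpha_j$.
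\end{itemize}
Fix these values and all other random choices. The experiment asks whether $j\in S$ only when the point of the $j$-th hash command is also queried by $P$. In any run this concerns at most $m$ indices. The output is therefore computed from $S$ by a decision tree of depth at most $m$.

Taking expectations, we see that $f(S)=\acc(A_S,P_0)-\acc(A_S,P_1)$ is a multilinear polynomial of degree at most $m$ in the indicator variables of $S$. Thus
\[
f(S)=\sum_{I\subseteq S,\ |I|\le m}c_I,\qquad\text{where}\quad
c_I=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}f(I').
\]
Since $\sum_{k\le m}\binom Qk2^k\le(2Q+1)^m$, we get $|f([Q])|\le(2Q+1)^m\max_{|I|\le m}|f(I)|$. Take $B=A_I$ for a set $I$ that attains the maximum.
\end{proof}

\subsection{Recipes}

\begin{lemma}[small recipes]\label{lem:recipes}
There are constants $K_1,K_2$ with the following property. Let $A$ have cost at most $Q$ and issue at most $m$ hash commands. Then there is an attacker $B$ with $\Adv(A)\le(2Q+2)^{K_1}\Adv(B)$ such that, whatever answers it receives,
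\begin{itemize}
\item $B$ issues $O(Q^2)$ tests and at most $4m$ other commands, and
\item its recipes contain no field operation and have tree size at most $K_2$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:recipes}. As in the classical small-model arguments~\cite{RT03}, subterms that the protocol cannot inspect are replaced by constants. Here the replacement has to be chosen during the interaction. So $B$ guesses in advance which terms will lie near the top of its inputs, and checks the guess as it goes.

\subsection{Tests}

Let $B$ be as in Lemma~\ref{lem:recipes}. Whatever answers it is given, the frames that it produces have at most $2m$ handles and total tree size bounded by a constant $K_3$. Let $\Phi$ be the set of all frames over $\FF$ within these bounds. In this subsection, a \emph{test} is a pair of recipes of tree size at most $K_2$ without field operations. A test fails on a frame that lacks one of its handles. A set of tests \emph{implies} a test $t$ if every frame of $\Phi$ that passes all of them passes $t$.

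The next lemma is an effective instance of the chain condition for positive combinations of equations, studied by Pillay and Srour~\cite{PS84}.

\begin{lemma}[chain condition]\label{lem:chain}
There is a constant $\ell$ such that every sequence of tests, none of which is implied by the preceding ones, has length at most $\ell$.
\end{lemma}

\begin{proof}
Let $t_1,t_2,\dots$ be such a sequence. Choose $\varphi_i\in\Phi$ that fails $t_i$ and passes $t_j$ for all $j<i$. We extract subsequences three times. Each time, the length before extraction is bounded by a computable function of the length after it.

There are finitely many shapes, so we may assume that all the $t_i$ have the same shape and that all the $\varphi_i$ have the same shape. Represent a scalar by itself, a group element by its exponent, and $\op c_k$ by $k\in\mathbb Q$. A frame passes a test exactly when one can choose a rule for each occurrence of a destructor so that all chosen rules match, all other operations receive arguments of the right sorts, and the two results are equal. By confluence, it does not matter which matching rule is chosen. For a given choice, these requirements are either impossible because of the shapes or equivalent to a conjunction of polynomial equations. Hence
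\[
\varphi\text{ passes }t\iff\bigvee_u\bigwedge_v\ g_{u,v}(t,\varphi)=0 .
\]
Each $g_{u,v}$ is an integer polynomial, computable from the shapes, in those leaves of $t$ and $\varphi$ that are represented in one of the fields $F_1,\dots,F_s,\mathbb Q$.

For each $i$ and $u$, choose $v$ with $g_{u,v}(t_i,\varphi_i)\ne0$. After a second extraction, $v=v(u)$ does not depend on $i$. Color each pair $j<i$ with some $u$ such that $g_{u,v(u)}(t_j,\varphi_i)=0$. By Ramsey's theorem, after a third extraction all pairs have the same color $u$.

Put $g=g_{u,v(u)}$. The matrix $(g(t_j,\varphi_i))_{j,i}$ is triangular with nonzero diagonal, so its rank is the length of the remaining sequence. It is also a sum of matrices of rank at most one, with one summand for each monomial of $g$. The length is therefore at most the number of these monomials.
\end{proof}

An attacker can thus learn from only a few successful tests. It may still learn from many failed ones. We remove these by inclusion--exclusion, with the cancellation used by Whitney for broken circuits~\cite{Whitney32}.

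\begin{lemma}[few tests]\label{lem:tests}
Let $B$ be as in Lemma~\ref{lem:recipes}, with at most $T$ tests. There is an attacker $C$ of cost at most $(4m+4\ell)K_2$ such that $\Adv(B)\le(T+1)^{2\ell}\Adv(C)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is deterministic. We may also assume that it skips every test implied by the earlier successful ones, since the answer is known. By Lemma~\ref{lem:chain}, at most $\ell$ tests then succeed in any run.

For $J\subseteq[T]$ with $|J|\le\ell$, let $B_J$ run $B$ without executing its tests, telling it that the $j$-th test succeeds exactly when $j\in J$. The other commands are executed. Fix the oracles and the random choices of the protocol. Let $t_1,\dots,t_n$ be the tests requested in the run of $B_J$, and let $\varphi\in\Phi$ be its final frame. Say that $J$ is \emph{correct} if $J=\{j\in[n]\mid\varphi\text{ passes }t_j\}$. The outcome of a test does not change when the frame is extended. By induction on the run, exactly one $J$ is correct, namely the set of successful tests in the real run of $B$, and for this $J$ the two runs agree.

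Suppose that $J\subseteq[n]$, and put $Z=[n]\setminus J$. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
\mathbf 1[J\text{ is correct}]=\sum_{I\subseteq Z}(-1)^{|I|}\,\mathbf 1[\varphi\text{ passes }t_i\text{ for all }i\in I\cup J].
\end{equation}
Call $k\in Z$ a \emph{pivot} of $I$ if $\{t_i\mid i\in I,\ i<k\}$ implies $t_k$. If $I$ has a pivot, add its least pivot to $I$ or remove it from $I$. This changes neither the least pivot nor the indicator in~\eqref{eq:ie}, and it reverses the sign. So the sets with a pivot cancel in pairs. A set without a pivot has at most $\ell$ elements, by Lemma~\ref{lem:chain}.

For $I,J\subseteq[T]$ of size at most $\ell$, define $C_{I,J}$ as follows. It runs $B_J$, and outputs $0$ unless $B_J$ outputs $1$, $J\subseteq[n]$, $I\subseteq Z$ and $I$ has no pivot. Checking these conditions requires no command. It then executes the tests indexed by $I\cup J$ and outputs $1$ exactly when all of them succeed. We have shown that
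\[
\acc(B,P)=\sum_{I,J}(-1)^{|I|}\acc(C_{I,J},P)
\]
for both protocols. The sum has at most $(T+1)^{2\ell}$ terms, and each $C_{I,J}$ has cost at most $(4m+4\ell)K_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $K=(4m+4\ell)K_2$ and apply Lemmas~\ref{lem:hash}, \ref{lem:recipes} and~\ref{lem:tests} in this order. The total loss is a computable polynomial in $Q$. Since $Q+1\ge2$, it is at most $(Q+1)^{\gamma_0}$ for some constant $\gamma_0$.
\end{proof}

\section{Soundness and completeness of the procedure}\label{sec:correct}

In this section, all fields are larger than a constant $q_0$. It is chosen so that~\eqref{eq:thick} holds for the finitely many families involved, and so that the factor $1+O(q^{-1/2})$ in~\eqref{eq:estimate} lies between $1/2$ and $2$.

\subsection{Games over one field}

\begin{lemma}[value of a system]\label{lem:value}
Let $p$ be one of the systems $p^\kappa_{j,e}$. If $F\models\theta(p)$, a probabilistic polynomial-time strategy, computable from $p$, wins with probability at least a positive constant. Otherwise $\val_F(p)=O(1/|F|)$.
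\end{lemma}

\begin{proof}
Given the coins of the player and the list $z$ of moves and answers so far, $\omega$ is uniform in $\Omega(z)$. Let $\delta$ and $C$ be as in~\eqref{eq:thick}.

Suppose that $W_0$ holds. At a position $z$ that satisfies $W_i$, with $i<K$, the player uses Lemma~\ref{lem:eval} to find a witness $x$ with probability at least $1/2$. If the search fails, it plays $0$. After a witness is played, $W_{i+1}$ holds with probability at least $\delta$. At a position that satisfies $W_K$, the player wins with probability at least $\delta$. So it wins with probability at least $\delta(\delta/2)^K$.

Suppose that $W_0$ fails. If $W_i$ fails at the current position, then after any move $W_{i+1}$ holds with probability at most $C/|F|$. If $W_K$ fails, the player wins with probability at most $C/|F|$. Hence $\val_F(p)\le(K+1)C/|F|$.
\end{proof}

\subsection{Combining the fields}

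An attacker may choose its moves in one field from the answers in another. The next lemma limits what it gains. The systems in it need not come from the same path.

\begin{lemma}[product bound]\label{lem:product}
Let $A$ be a deterministic bounded attacker, $h$ a skeleton, and $p_1,\dots,p_s$ arbitrary systems. Summing over the transcripts with skeleton $h$ that are compatible with $A$, we have
\[
\sum_\tau\prod_{e=1}^s p_e(\tau_e)\le\min_e\val_{F_e}(p_e)\le1 .
\]
\end{lemma}

\begin{proof}
Play the $s$ games in parallel, with independent vectors $\omega_e$. Obtain the moves by running $A$ on the verdicts of $h$ and the answers of the games. If $A$ departs from the templates of $h$, or if these data do not form an answer, continue with zero vectors. For each $\tau$ in the sum, $\prod_ep_e(\tau_e)$ is the probability that the games produce $\tau_1,\dots,\tau_s$ and are all won. These events are disjoint, so the sum is at most the probability that game $e$ is won. Once the other vectors $\omega_{e'}$ are fixed, the moves in game $e$ follow a strategy for that game alone. This probability is therefore at most $\val_{F_e}(p_e)$.
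\end{proof}

Let $\pi_b^*(\tau)$ be the part of the sum~\eqref{eq:paths} that comes from paths dominant in the class $\kappa$ of $\tau$. By~\eqref{eq:estimate},
\begin{equation}\label{eq:dominant}
\pi_b^*(\tau)=\bigl(1+O(q^{-1/2})\bigr)\,\lambda_b(\kappa)\prod_{e=1}^s q_e^{-d_e},
\end{equation}
with the convention $q_e^{-\infty}=0$. The last product does not depend on $b$. For this reason the sizes of different fields never have to be compared.

\begin{lemma}[dominant paths suffice]\label{lem:dominant}
For every deterministic bounded attacker and each $b$, the sum of $\pi_b(\tau)-\pi_b^*(\tau)$ over the compatible transcripts is $O(1/q)$.
\end{lemma}

\begin{proof}
Suppose that a path $j$ contributes a nonzero term to $\pi_b(\tau)$ and is not dominant. Then $d_{j',e}<d_{j,e}<\infty$ for some field $e$ and some path $j'$. By~\eqref{eq:estimate}, the term is at most
\[
O(1/q)\cdot p_{j',e}(\tau_e)\prod_{e'\ne e}p_{j,e'}(\tau_{e'}).
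\]
For fixed $j$, $e$ and $j'$, Lemma~\ref{lem:product} shows that the sum of this expression over the compatible transcripts with skeleton $h(j)$ is $O(1/q)$. The number of triples $(j,e,j')$ is a constant.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Suppose that the disjunct of $\Theta$ given by $\kappa=(h,\kappa_1,\dots,\kappa_s)$ and $j$ holds. Let $A$ issue the templates of $h$, whatever the verdicts. It chooses its vectors over $F_e$ with the strategy that Lemma~\ref{lem:value} gives for $p^\kappa_{j,e}$, using independent coins for different fields. It outputs $1$ exactly when the transcript has class $\kappa$.

Let $a_e(\tau_e)$ be the probability that the $e$-th strategy makes the moves of $\tau_e$ when given its answers, and put $a(\tau)=\prod_ea_e(\tau_e)$. Keeping only the path $j$ in~\eqref{eq:paths}, we obtain
\[
\acc(A,P_0)=\sum_{\tau\text{ of class }\kappa}a(\tau)\pi_0(\tau)
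\ \ge\ \nu_j\prod_{e=1}^s\sum_{\tau_e}a_e(\tau_e)\,p^\kappa_{j,e}(\tau_e).
\]
Each inner sum is the winning probability of one strategy. So $\acc(A,P_0)\ge\delta_1$ for a constant $\delta_1>0$. Put $\eta=\lambda_1(\kappa)/\lambda_0(\kappa)<1$. Lemma~\ref{lem:dominant}, averaged over the coins of $A$, and~\eqref{eq:dominant} give
\[
\acc(A,P_1)\le\sum_{\tau\text{ of class }\kappa}a(\tau)\pi_1^*(\tau)+O(1/q)
\le\eta\,\acc(A,P_0)+O(q^{-1/2}).
\]
After increasing $q_0$, we have $\Adv(A)\ge(1-\eta)\delta_1/2$.

The strategies run in polynomial time. By Lemma~\ref{lem:eval}, membership in the class can be decided in polynomial time with error probability at most $(1-\eta)\delta_1/8$. The resulting attacker has advantage at least $(1-\eta)\delta_1/4$. Let $\delta$ be the least of these numbers over all disjuncts.

\medskip

(2) Suppose that $\Theta$ fails, and let $A$ be a deterministic bounded attacker. Then $\acc(A,P_0)$ is the sum of $\pi_0(\tau)$ over the compatible transcripts that $A$ accepts. We split this sum into three parts.
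\begin{itemize}
\item Paths that are not dominant contribute $O(1/q)$, by Lemma~\ref{lem:dominant}.
\item Let $\lambda_0(\kappa)>\lambda_1(\kappa)$ and let $j\in J_0$ be dominant in $\kappa$. By Lemma~\ref{lem:product}, the contribution of $j$ on transcripts of class $\kappa$ is at most $\min_e\val_{F_e}(p^\kappa_{j,e})$. The corresponding disjunct fails, so this is $O(1/q)$ by Lemma~\ref{lem:value}.
\item If $\lambda_0(\kappa)\le\lambda_1(\kappa)$, then~\eqref{eq:dominant} gives $\pi_0^*(\tau)\le(1+O(q^{-1/2}))\,\pi_1(\tau)$ for every $\tau$ of class $\kappa$.
\end{itemize}
Hence $\acc(A,P_0)\le\acc(A,P_1)+O(q^{-1/2})$. The same holds for the attacker with the opposite output, so $\Adv(A)=O(q^{-1/2})$. Thus $\Adv_\FF(K)=O(q^{-1/2})$. Theorem~\ref{thm:small} now gives the claim, the constant factor being absorbed in the exponent $\gamma$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

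For a bounded number of sessions, deducibility and indistinguishability against active attackers are decidable in the generic model, with no restriction on the algebra of exponents. Whenever two protocols are distinguishable, the procedure produces an efficient attack of constant cost.

Our constants are very large, so the bound of Theorem~\ref{thm:main}(2) should be read asymptotically. The complexity of the problem remains open. A practical procedure would have to explore recipes on demand, perhaps by saturation as in~\cite{BCD}.

Only Lemma~\ref{lem:recipes} depends on the subterm condition. An extension of that lemma to other destructor systems, for instance along the lines of the layered theories of~\cite{BCD}, would therefore extend the whole result. It would also be useful to treat internal nondeterminism, which is supported by~\cite{DeepSec} in the term model.

\appendix

\section{Appendix}

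\subsection{Proof of Lemma~\ref{lem:recipes}}\label{app:recipes}

We may assume that $A$ is deterministic and, after renaming, that it never uses the free constants of an infinite list $\op n_1,\op n_2,\dots$ We consider a run against $P\in\{P_0,P_1\}$. The attackers constructed below do not depend on this choice.

\paragraph*{The ledger}
Evaluate the recipes of $A$ node by node, and evaluate each handle when it is created. The \emph{ledger} lists the distinct messages obtained, in order of first appearance, starting with $0\in F_1$. It has at most $2Q+1$ \emph{entries}. According to the step that first produced it, an entry is
\begin{itemize}
\item \emph{built}, if it results from a constructor applied to earlier entries, called its \emph{children};
\item \emph{received}, if it results from a handle or a destructor;
\item \emph{computed} otherwise, in which case it is a leaf.
\end{itemize}
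A \emph{$P$-value} is the value of a variable of $P$ bound so far. Let $\Gamma$ be the set of $P$-values produced so far by constructor instructions. The immediate subterms of an element of $\Gamma$ are earlier $P$-values.

\medskip\noindent\textbf{Claim 1.}
\emph{At any time, every subterm of an entry or of a $P$-value is a $P$-value, the result of a hash command, or an entry that is not received. If it is compound, it belongs to $\Gamma$ or is a built entry.}

\smallskip
This follows by induction on the run. Inputs and outputs only pass on existing messages. A destructor returns a subterm of an argument or a ground right-hand side, and all subterms of the latter are in $\Gamma$. Any other step produces a leaf or puts one constructor on top of existing messages. Unless the result is an existing entry, it is then a $P$-value, a hash result, or a new computed or built entry, as required.

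\smallskip
By Claim~1, every received entry is a $P$-value or a hash result. So at most $2m$ entries are received. Moreover, a compound entry that is not built belongs to $\Gamma$.

The \emph{distance} of an entry is the least number of steps, each from a built entry to one of its children, that lead to it from an entry sent to $P$. An entry is \emph{near} if its distance is at most $(m+1)D$. There are at most $m$ send commands, so the number of near entries is bounded by a constant $K_1$.

\medskip\noindent\textbf{Claim 2.}
\emph{At any time, every subterm at depth at most $D$ of a $P$-value is a leaf, an element of $\Gamma$, or a near entry.}

\smallskip
Let $V_k$ consist of the leaves, the elements of $\Gamma$, and the entries at distance at most $k$. This set grows with $k$ and with time. Suppose that all $P$-values are in $V_k$, and let $k'\ge k$. Then the immediate subterms of an element of $V_{k'}$ are in $V_{k'+1}$. Indeed, if the element is in $\Gamma$ they are $P$-values, and any other compound element of $V_{k'}$ is a built entry.

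An input has distance $0$, and a destructor returns an element of $\Gamma$ or a subterm at depth at most $D$ of an argument. By induction, all $P$-values are in $V_{iD}$ after $i$ instructions. Their subterms at depth at most $D$ are then in $V_{(i+1)D}$, and $i\le m$. This proves the claim.

\paragraph*{The abstraction}
Fix $S\subseteq[2Q+1]$ with $|S|\le K_1$, to be thought of as a guess for the positions of the near entries in the ledger. Stop the run just before the first send command that would make an entry with position outside $S$ near, if there is one. Until further notice we consider this stopped run.

The \emph{rank} of an entry is $0$ if it is not built or if its position is in $S$. Otherwise it is one plus the largest rank of its children, and $1$ if it has none. Let $U$ be the set of entries of rank greater than $m$. Membership in $U$ is determined when the entry is created.

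\medskip\noindent\textbf{Claim 3.}
\emph{No subterm at depth at most $D$ of a $P$-value belongs to $U$.}

\smallskip
Entries that are leaves or near have rank $0$. By Claim~2, it remains to consider $\Gamma$. We show by induction that an entry equal to the result of a constructor applied at the $i$-th instruction of $P$ has rank at most $i$. If the entry is built, its children are the arguments of that instruction. By Claim~2, each of these is a leaf, a near entry, or the result of an earlier constructor instruction. So each has rank at most $i-1$. Since $i\le m$, the claim follows.

\smallskip
Define a map $\rho$ on the messages that contain no $\op n_k$. If $t\in U$ is the $k$-th entry, let $\rho(t)=\op n_k$. Otherwise let $\rho(t)=t$ for a leaf, and let
\[
\rho(f(t_1,\dots,t_k))=f(\rho(t_1),\dots,\rho(t_k)).
\]
Let $\bar\rho$ replace each constant $\op n_k$ used here by the $k$-th entry. Then $\bar\rho(\rho(t))=t$, so $\rho$ is injective. Every subterm of $\rho(t)$ is the image under $\rho$ of a subterm of $t$.

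Suppose that we replace every message given to $P$ or to a hash command by its image under $\rho$. Keep the same random choices for $P$ and the same sequence of fresh oracle values. Then $P$ follows the same branch, and every $P$-value is replaced by its image. To see this, we check each kind of instruction.
\begin{itemize}
\item Equality checks, and repetitions among oracle queries, are preserved because $\rho$ is injective.
\item Field and group operations are preserved because $\rho$ fixes scalars and group elements and maps nothing else to them.
\item Constructor instructions commute with $\rho$ because their results are not in $U$.
\item By Claim~3, $\rho$ preserves the symbols of a $P$-value down to depth $D$. Together with injectivity, which takes care of repeated variables, this shows that the same destructor rules match and that their results correspond under $\rho$. Ground right-hand sides are fixed by $\rho$, since all their subterms are in $\Gamma$.
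\end{itemize}

\paragraph*{The simulation}
We describe an attacker $B_S$ that performs this replacement while running $A$. For each entry $v$, it records the position, kind, constructor and children of $v$, as applicable, and a recipe $M_v$ whose value is $\rho(v)$. It also records the value of each scalar entry and the group of each group entry. To \emph{look up} a recipe is to test it against all the $M_v$. If the recipe has value $\rho(t)$, this finds $t$ in the ledger or shows that $t$ is new.

A node of a recipe of $A$ fails if one of its arguments does. Otherwise $B_S$ treats it as follows.
\begin{enumerate}[(a)]
\item \emph{Scalars, free constants and field operations.} The attacker computes the result itself, or sees that the operation fails. It looks up the result and, if it is new, records it as its own recipe.

\item \emph{Group operations.} Call a recipe \emph{basic} if it is a generator, the recipe of a received group entry, or a well-sorted pairing of basic recipes. Pairings increase the index of the group and at most $2m$ entries are received. So the number of basic recipes and the nesting of these pairings are bounded by constants. Every group entry is represented by a product of powers of distinct basic recipes, with explicit scalar exponents. The attacker checks the sorts of the arguments, computes such a product for the result, using bilinearity for a pairing, and looks it up.

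\item \emph{A constructor $f$ applied to entries $v_1,\dots,v_k$.} If a built entry has this constructor and these children, it is the result. Otherwise the attacker tests $N=f(M_{v_1},\dots,M_{v_k})$ against $M_v$ for every entry $v$ that is not built. Such a $v$ is not in $U$, so the test succeeds exactly when $v=f(v_1,\dots,v_k)$. If no test succeeds, the result is a new built entry, and the attacker computes its rank. The recipe is the appropriate constant $\op n_i$ if the rank exceeds $m$, and $N$ otherwise.

\item \emph{A destructor $\op d$ applied to entries $v_1,\dots,v_k$.} The attacker rebuilds the part of a left-hand side that $A$ built itself. This is the idea behind the decompositions of~\cite{BCD}. For an entry $v$ and a pattern $p$, define
\[
N(v,p)=f\bigl(N(v'_1,p'_1),\dots,N(v'_n,p'_n)\bigr)
\]
if $p=f(p'_1,\dots,p'_n)$ and $v$ is a built entry $f(v'_1,\dots,v'_n)$. Define $N(v,p)=M_v$ in all other cases. This recipe always evaluates, and $\bar\rho$ maps its value to $v$. For each rule with left-hand side $l=\op d(p_1,\dots,p_k)$, the attacker tests whether
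\[
N_l=\op d\bigl(N(v_1,p_1),\dots,N(v_k,p_k)\bigr)
\]
evaluates.

Suppose that $v_i=p_i\sigma$ for all $i$. We claim that $N(v_i,p_i)$ has value $p_i\sigma'$, where $\sigma'(x)=\rho(\sigma(x))$. Indeed, the recursion stops either at a variable or at a compound entry that is not built. Such an entry is a $P$-value, and by Claim~3 the map $\rho$ preserves its symbols down to depth $D$. So $N_l$ evaluates. Hence, if no $N_l$ evaluates, the node fails.

Conversely, suppose that some $N_l$ has a value $u$, possibly through another rule. Matching is preserved when constants are replaced by messages, so the node has value $\bar\rho(u)$. The attacker tests $N_l$ against each recipe $N(v,p)$ used in forming it, and against each $M_v$. A successful test shows that the node has value $v$. If none succeeds, then $u$ is a ground right-hand side or a subterm of some $\rho(v)$. In both cases $u=\rho(\bar\rho(u))$. So $\bar\rho(u)$ is a new received entry, and $N_l$ is a valid recipe for it.

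\item \emph{Handles.} The attacker looks up its own corresponding handle.
\end{enumerate}
For each new received entry $v$, the attacker issues $\op{read}(M_v)$ and, for each group, tests whether the power $M_v^{\,1}$ evaluates. This tells it whether $v$ is a scalar or a group element, and gives the value or the group.

The tests and reads of $A$ are answered from the ledger. A send or hash command of $A$ whose argument is the entry $v$, or the entry $0$ if its recipe fails, is executed with the recipe of that entry. Before a send, $B_S$ updates the set of near entries, and it halts with output $0$ if one of them has its position outside $S$. At the end, it outputs $1$ exactly when $A$ outputs $1$ and $S$ is the set of positions of the near entries.

By induction on the run, $B_S$ simulates the stopped run exactly. For each choice of the randomness, exactly one $S$ is the final set of near positions in the full run of $A$. Therefore
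\[
\acc(A,P)=\sum_S\acc(B_S,P).
\]
There are at most $(2Q+2)^{K_1}$ sets $S$, so some $B_S$ has the required advantage.

\paragraph*{The bounds}
Let $B_S$ also halt if it would record more than $2m$ received entries, or if an answer contradicts its records. This never happens in a real run, and it makes the following bounds valid for arbitrary answers.

There are at most $m$ sends, $m$ hash commands and $2m$ reads. Each node or new handle causes $O(Q)$ tests, so there are $O(Q^2)$ tests. No recipe of $B_S$ contains a field operation.

It remains to bound tree sizes. Consider a chain of built entries outside $U$, each a child of the preceding one. At most $K_1$ of them have positions in $S$. Along any stretch of the others, the ranks lie in $\{1,\dots,m\}$ and decrease strictly. So the chain has length at most $(K_1+1)(m+1)$. The recipe of a built entry is therefore a context of bounded size over constants $\op n_i$ and recipes of entries that are not built. By (a) and (b), the recipe of a computed entry is a context of bounded size over scalars, free constants and recipes of earlier received entries. By (d) and (e), the recipe of a received entry is a handle or a context of bounded size over recipes of earlier entries.

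Induction on the number of received entries, which is at most $2m$, now bounds the tree size of every $M_v$ by a constant. Every recipe issued by $B_S$ is a context of bounded size over these recipes, handles, scalars and free constants. This gives $K_2$. \qed

\subsection{Proof of Lemma~\ref{lem:eval}}\label{app:eval}

We use the following description of algebraic closure~\cite{Hr02,CH04}. In an infinite ultraproduct of finite fields, every element of a finite set definable with parameters $z$ is algebraic over the subfield generated by $z$.

First let $u$ be a single variable. By Fact~\ref{fact:count}, one can compute $N$ and $\delta>0$ such that, in every finite field $F$, each $X(z)$ has either at most $N$ or at least $\delta|F|$ elements. Enumerate $\mathbb Z[z,u]$ as $g_1,g_2,\dots$ Let $\chi_k$ be the following sentence: whenever $|X(z)|\le N$, each element of $X(z)$ is a root of some $g_i(z,\cdot)$, with $i\le k$, that is not the zero polynomial.

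We claim that some $\chi_k$ holds in all finite fields. Otherwise, choose a counterexample $(F_k,z_k,u_k)$ for each $k$. A given finite field $F$ satisfies $\chi_k$ for all large $k$, because $u^{|F|}-u$ occurs in the enumeration. Hence $|F_k|\to\infty$, and a nonprincipal ultraproduct of the $F_k$ is infinite. By \L o\'s's theorem, the class $u$ of $(u_k)$ lies in a set of at most $N$ elements defined over the class $z$ of $(z_k)$, and it is a root of no nonzero $g_i(z,\cdot)$. This contradicts the description above. By Fact~\ref{fact:ax}, a suitable $k$ can be found by search.

Given $F$ and $z$, form a list of candidates. It contains the roots of the nonzero polynomials among $g_1(z,\cdot),\dots,g_k(z,\cdot)$, which can be found in probabilistic polynomial time~\cite{Berlekamp70}, and $O(\delta^{-1}\log(2/\varepsilon))$ random elements of $F$. If $X(z)$ is nonempty, the list meets it except with probability $\varepsilon/2$.

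We can now evaluate any fixed formula by induction on its structure. Atomic formulas and Boolean connectives are immediate. For $\exists u\,\psi(z,u)$, evaluate $\psi$ on each candidate, with total error probability at most $\varepsilon/2$. This also produces a witness when there is one. The depth of the recursion depends only on the formula, so the running time is polynomial. Finally, if $u$ is a tuple, find its coordinates one at a time, quantifying the remaining ones existentially. \qed

\end{document}
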